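\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\hb}{\mathsf h}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\allowdisplaybreaks[1]

\title{The Courtade--Kumar Inequality for\\Pure-State Channels}
\author{Claude}
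\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Courtade--Kumar theorem says that no Boolean function of a uniform bit
string shares more information with a noisy copy of the string than one
coordinate does. We prove the quantum counterpart in which each bit is
encoded in one of two nonorthogonal pure states and information is the Holevo
quantity. The inequality holds for every Boolean function, balanced or not,
in every dimension and at every overlap, and only dictators attain it. It
gives the best possible bound, in terms of fidelities, for arbitrary
independent binary-input channels with quantum outputs. For balanced
functions the proof is the Golden--Thompson inequality applied to a Gram
matrix. Biased functions require an induction, which rests on an inequality
for combining two quantum observations. The same tools prove dictator
optimality for every symmetric classical--quantum channel whose capacity is
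sufficiently small or at least $0.98$ bits. Mixed-state channels of
intermediate capacity remain open in general.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Each bit of a random string is sent through its own copy of a channel, and
the receiver wants to learn one Boolean function of the string. Courtade and
Kumar~\cite{CK14} asked which function can be learned best. For the binary
symmetric channel the answer is now known to be a single coordinate. We
consider channels whose outputs are quantum states. The receiver then holds
an entire product state, and a bound for any particular way of measuring it
does not bound the information it contains.

Let $X$ be uniform on $\pmo^n$ and let $f:\pmo^n\to\pmo$. We call $f$
\emph{balanced} if $\E f=0$, and a \emph{signed dictator} if $f(x)=\pm x_i$.
A \emph{binary-input channel} is a pair of density matrices
$\tau_1,\tau_{-1}$ on a finite-dimensional space. On input $X_i$ it prepares
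a system $Q_i$ in the state $\tau_{X_i}$. Given $X$, the output
$Q^n=Q_1\cdots Q_n$ is in the corresponding product state. Classical channels
are those whose two states commute.

We write $H$ for von Neumann entropy and $I$ for quantum mutual information,
so $I(f(X);Q^n)$ is the Holevo information between the value of $f$ and the
output. Logarithms are natural. For $|t|\le1$ put
\[
 \Phi(t)=\frac{1+t}2\ln(1+t)+\frac{1-t}2\ln(1-t)
 =\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)},\qquad \hb(t)=\ln2-\Phi(t).
\]
Thus $\hb(t)$ is the entropy of a random sign with mean $t$. In the
\emph{pure-state channel with overlap $h\in[0,1]$}, the two outputs are unit
vectors with inner product $h$. Their average state has eigenvalues
$(1\pm h)/2$, so $I(X_1;Q_1)=\hb(h)$.

\begin{theorem}[Pure-state channels]\label{thm:main}
For the pure-state channel with overlap $h$, every Boolean function satisfies
\begin{equation}\label{eq:main}
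 I(f(X);Q^n)\le I(X_1;Q_1)=\hb(h).
\end{equation}
If $0<h<1$, equality holds exactly for the signed dictators.
\end{theorem}

Every binary-input channel is a degraded version of a pure-state channel. The
relevant parameter is the \emph{fidelity}
$Z=\norm{\sqrt{\tau_1}\sqrt{\tau_{-1}}}_1$, where $\norm\cdot_1$ is the trace
norm. For a classical channel, $Z$ is the Bhattacharyya parameter.

\begin{theorem}[Independent channels]\label{thm:channels}
Let the coordinates pass through arbitrary, possibly different, binary-input
channels with fidelities $Z_1,\dots,Z_n$. Then every Boolean function
satisfies $I(f(X);Q^n)\le\hb(\min_iZ_i)$. No smaller bound holds in terms of
$Z_1,\dots,Z_n$.
\end{theorem}

For a fixed mixed-state channel one would like the sharper bound
$c=I(X_1;Q_1)$. Call a channel \emph{symmetric} if conjugation by some unitary
exchanges $\tau_1$ and $\tau_{-1}$. In that case $c$ is its capacity.

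\begin{theorem}[Symmetric channels]\label{thm:symmetric}
There is an absolute constant $c_0>0$ with the following property. If a
symmetric channel has capacity $c\le c_0$ or $c\ge0.98\ln2$, then every
Boolean function, in every dimension, satisfies $I(f(X);Q^n)\le c$.
\end{theorem}

We do not prove this for all mixed-state channels of intermediate capacity.
Section~\ref{sec:scope} describes what is missing. The proofs need only a few
evaluations of elementary functions, listed in Appendix~\ref{app:calc}.

Throughout, we put
\[
 C=f(X),\qquad m=\E f,\qquad V=1-m^2,\qquad \mu=(1-|m|)/2,
\]
and we write $\chi_S(x)=\prod_{i\in S}x_i$ and $\widehat f(S)=\E f\chi_S$.
Basic properties of quantum entropy, including data processing, are used
without comment.

\subsection{Why quadratic bounds help}

For pure outputs, $H(C\mid Q^n)$ is the entropy gained by averaging the Gram
matrix $G$ of the outputs with its conjugate by $\diag f$. The two matrices
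have the same spectrum, and the inner products between their eigenvectors are
the Fourier coefficients of $f$. The Golden--Thompson inequality turns this
into a lower bound that is quadratic in $f$ and exact for every parity
function. This settles all balanced functions.

For a biased function that bound loses about $(\ln2-\frac12)m^2$, which is
too much when the capacity is small. There we induct on $n$. Revealing one
input bit costs a small multiple of its squared Fourier coefficient. If the
other outputs are informative about $C$, then given $C$ they are also
informative about the revealed bit, and this repays the cost. If they are
not, a direct quadratic estimate suffices. The first alternative must be
quantified without measuring the other outputs, since for nearly parallel
states a measurement loses most of the information. We therefore work with a
family of noncommutative mean squared errors.

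\subsection{Related work}

The Courtade--Kumar conjecture was proved at high noise by
Samorodnitsky~\cite{Sam16}. Complete proofs were given in 2026 by Ky and
Tran~\cite{KT26}, Chen et al.~\cite{CGJ26}, Mahdavifar and
Beirami~\cite{MB26}, Kramer and Saglam~\cite{KS26}, and OpenAI~\cite{OAI26a}.
The stronger Hellinger conjecture~\cite{ABCJN17} was proved
in~\cite{OAI26b}, and its balanced case was strengthened in~\cite{CWY26}.
These results concern the binary symmetric channel. Measuring each pure
output separately produces that channel with correlation $\sqrt{1-h^2}$,
whose capacity is smaller than $\hb(h)$ by an unbounded factor as $h\to1$.
Theorem~\ref{thm:main} does not follow from the classical results by data
processing, nor they from it.

Our starting point is the Gram matrix argument of Ky~\cite{Ky26}. The nuclear
norm bounded there is the fidelity between the two class-conditional states
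of the pure-state channel. His bound therefore implies~\eqref{eq:main} when
$f$ changes sign under a fixed reversal of coordinates. We remove both that
symmetry and balance. Section~\ref{sec:scope} shows that the Hellinger
inequality itself fails for biased functions over pure-state channels.

The form of the induction hypothesis in Proposition~\ref{prop:criterion}, the
choice of a weak coordinate, the balancing of two competing estimates, and
the scalar inequality behind Lemma~\ref{lem:posterior}(ii) are due to Kramer
and Saglam~\cite{KS26}. Their proof conditions on the values of the other
outputs, which is not possible here. The quantum tools we borrow are the
Golden--Thompson inequality~\cite{Golden65,Thompson65}, the expression of
conditional entropy through dephasing~\cite{Coles12}, quadratic estimation
errors and monotone metrics~\cite{Personick71,Petz96}, and Frenkel's integral
formula~\cite{Frenkel23}, in the form developed in~\cite{HT24,LHC25}. Hirche
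and Reeb~\cite{HR18} discuss the difficulty of combining quantum
observations.

Section~\ref{sec:gram} treats the Gram matrix and
Section~\ref{sec:estimation} the quadratic errors. The main theorems are
proved in Section~\ref{sec:proof}, and Section~\ref{sec:applications} records
further consequences.

\section{A matrix lower bound}\label{sec:gram}

In this section coordinate $i$ uses a pure-state channel with overlap $h_i$.
Let $\psi_x$ be the output vector on input $x$. The normalized Gram matrix is
\[
 G=2^{-n}\bigl(\ip{\psi_x}{\psi_{x'}}\bigr)_{x,x'}
 =\bigotimes_{i=1}^n\frac12\begin{pmatrix}1&h_i\\h_i&1\end{pmatrix}.
\]
The vectors $2^{-n/2}\chi_T$ form an orthonormal eigenbasis of $G$, with
eigenvalues
$\lambda_T=\prod_{i\notin T}\frac{1+h_i}2\prod_{i\in T}\frac{1-h_i}2$.
Put $D_f=\diag(f(x))$ and $G_f=(G+D_fGD_f)/2$.

\subsection{From conditional entropy to a Gram matrix}

The joint state of $C$ and $Q^n$ is the direct sum, over $b=\pm1$, of the
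matrices $2^{-n}\sum_{f(x)=b}\psi_x\psi_x^*$. Each has the same nonzero
eigenvalues as the principal submatrix of $G$ on $f^{-1}(b)$. These two
submatrices are the diagonal blocks of $G_f$, whose other entries vanish.
Likewise the state of $Q^n$ has the nonzero spectrum of $G$. Hence
\begin{equation}\label{eq:gram}
 H(C\mid Q^n)=H(G_f)-H(G).
\end{equation}

\subsection{Comparison with parity functions}

For $0<\alpha<2$ let $\phi_\alpha(x)=(x^\alpha-x)/(\alpha-1)$, with
$\phi_1(x)=x\ln x$. For $x\ge0$,
\begin{equation}\label{eq:laplace}
 \phi_\alpha(x)=\frac{\alpha}{\Gamma(2-\alpha)}
 \int_0^\infty\bigl(\exp(-tx)-1+x(1-\exp(-t))\bigr)\frac{dt}{t^{1+\alpha}},
\end{equation}
because both sides vanish at $0$ and $1$ and have second derivative
$\alpha x^{\alpha-2}$.

\begin{proposition}[Parity comparison]\label{prop:parity}
Every Boolean function satisfies
$\Tr\phi_\alpha(G_f)\le\sum_S\widehat f(S)^2\Tr\phi_\alpha(G_{\chi_S})$.
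In particular,
\begin{equation}\label{eq:parity}
 H(C\mid Q^n)\ge\sum_S\widehat f(S)^2H(\chi_S(X)\mid Q^n)
 \ge\sum_{S\ne\varnothing}\widehat f(S)^2\max_{i\in S}\Phi(h_i).
\end{equation}
\end{proposition}

\begin{proof}
The Golden--Thompson inequality states that
$\Tr\exp(A+B)\le\Tr(\exp A\exp B)$ for Hermitian $A,B$. Apply it to $-tG/2$
and $-tD_fGD_f/2$. The entry of $D_f$ at $(T,T')$ in the eigenbasis of $G$ is
$\widehat f(T\triangle T')$, so
\[
 \Tr\phi(G_f)\le\sum_S\widehat f(S)^2\sum_T
 \phi\Bigl(\frac{\lambda_T+\lambda_{T\triangle S}}2\Bigr)
\]
for $\phi(x)=\exp(-tx)$. By Parseval's identity, equality holds for affine
$\phi$. Integrating by~\eqref{eq:laplace} gives the inequality for
$\phi_\alpha$. The numbers $(\lambda_T+\lambda_{T\triangle S})/2$ are the
eigenvalues of $G_{\chi_S}$, which proves the first assertion.

Taking $\alpha=1$ and using~\eqref{eq:gram} gives the first inequality
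in~\eqref{eq:parity}. For $i\in S$, revealing all inputs except $X_i$ shows
that $H(\chi_S(X)\mid Q^n)\ge H(X_i\mid Q_i)=\Phi(h_i)$.
\end{proof}

Suppose now that every overlap equals $h\in(0,1)$, and let $e_k$ be the
conditional entropy of a parity of $k$ bits. Revealing one bit shows that
$e_k$ is nondecreasing in $k$. By~\eqref{eq:gram},
\begin{equation}\label{eq:e12}
 e_1=\Phi(h),\qquad e_2=h\,\frac{\Phi(t)}t,\quad\text{where }t=\frac{2h}{1+h^2}.
\end{equation}
Since $\Phi(t)/t$ is strictly increasing, $e_2>e_1$, and both increase with
$h$.

\section{Estimation with quantum side information}\label{sec:estimation}

Consider a finite probability space in which the outcome $\omega$ puts a
system $R$ in a state $\rho_\omega$. Let $\rho=\E\rho_\omega$, and restrict
to its support. A classical variable may be included in $R$ as a diagonal
register.

\subsection{Quadratic errors}

For $0<s<1$ and operator-valued random variables $Y,Y'$, put
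\[
 \ip Y{Y'}=\E\Tr\rho_\omega\bigl(sY'Y^*+(1-s)Y^*Y'\bigr),
 \qquad\norm Y^2=\ip YY.
\]
This is a positive semidefinite inner product. We suppress its dependence on
$s$. A real random variable $Z$ is regarded as a multiple of the identity.
Minimizing over nonrandom operators $Y$ on $R$, define
\[
 M_s(Z\mid R)=\min_Y\norm{Z-Y}^2,\qquad
 M(Z\mid R)=\int_0^1M_s(Z\mid R)\,ds.
\]
Let $\Delta=\E Z\rho_\omega$, written in an eigenbasis of $\rho$ with
eigenvalues $\lambda_a$. Completing the square in each entry of $Y$ gives
\begin{equation}\label{eq:projection}
 \E Z^2-M_s(Z\mid R)=\max_Y\bigl(2\re\ip YZ-\norm Y^2\bigr)
 =\sum_{a,b}\frac{|\Delta_{ab}|^2}{s\lambda_a+(1-s)\lambda_b}.
\end{equation}
This formula shows that conditioning on an additional classical variable
averages $M_s$ over its values.

Fix a channel, and write $\tau_{\pm1}=\sigma\pm\delta$ with $\sigma>0$ and
$\delta\ne0$. Let $N_k(s)$ be the last sum in~\eqref{eq:projection} for
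$\rho=\sigma^{\otimes k}$ and $\Delta=\delta^{\otimes k}$, with $N_0=1$. Thus
$N_1(s)=1-M_s(X_1\mid Q_1)\le1$. Put
\[
 \eta_k=\int_0^1N_k(s)\,ds,\qquad\eta=\eta_1,\qquad
 \theta=\sup_{k\ge1}\frac{\eta_{k+1}}{\eta_k}.
\]
Let $g(x)=x/\sinh x$. In an eigenbasis of $\sigma$, let $\nu$ be the
symmetric measure on $\R$ that puts mass
$|\delta_{ab}|^2/\sqrt{\lambda_a\lambda_b}$ at
$\frac12\ln(\lambda_a/\lambda_b)$.

\begin{lemma}[Product outputs]\label{lem:fourier}
\leavevmode
\begin{enumerate}
\item[(i)] For $R=Q^n$, the quantity~\eqref{eq:projection} equals
$\sum_S(\E Z\chi_S)^2N_{|S|}(s)$.
\item[(ii)] We have $\eta_{k+1}=\int_0^1N_1N_k\,ds$. Hence $\theta\le1$ and
$\int_0^1(1-N_1)^2N_k\,ds\ge(1-\theta)^2\eta_k$ for $k\ge1$.
\item[(iii)] We have $\eta_k=\int g\,d\nu^{*k}$ and
$\eta_{2i+2}\le\nu(\R)^2\eta_{2i}$. The supremum defining $\theta$ may be
restricted to odd $k$.
\end{enumerate}
\end{lemma}

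\begin{proof}
Here $\Delta=\sum_S(\E Z\chi_S)\delta_S$, where the tensor product $\delta_S$
has the factor $\delta$ on $S$ and $\sigma$ elsewhere.
Expand~\eqref{eq:projection}, and consider the term of a pair $S,T$. A
coordinate outside $S\cup T$ contributes the factor $\Tr\sigma=1$, and a
coordinate in $S\triangle T$ contributes $\Tr\delta=0$. This proves (i).

For positive $a,b,a',b'$, the substitution $u=s/(1-s)$ gives
\[
 \int_0^1\frac{ds}{(sa+(1-s)b)((1-s)a'+sb')}
 =\frac{\ln(aa')-\ln(bb')}{aa'-bb'}
 =\int_0^1\frac{ds}{saa'+(1-s)bb'}.
\]
Since $N_1(s)=N_1(1-s)$, the identity in (ii) follows. Cauchy--Schwarz then
gives $\eta_k\int(1-N_1)^2N_k\ge(\eta_k-\eta_{k+1})^2$.

The identity $(\ln a-\ln b)/(a-b)=g(\frac12\ln\frac ab)/\sqrt{ab}$ gives the
formula in (iii). Now $g(x)=\int_\R\beta(t)\cos(xt)\,dt$, where
$\beta(t)=\frac\pi4\cosh^{-2}(\pi t/2)>0$. So
$\eta_k=\int\beta\,\widehat\nu^{\,k}$, with $\widehat\nu$ real and
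$|\widehat\nu|\le\nu(\R)$. This gives the bound on $\eta_{2i+2}$, and also
$\eta_{2i+1}^2\le\eta_{2i}\eta_{2i+2}$. Each ratio with even $k$ is therefore
at most the next ratio.
\end{proof}

\subsection{A scalar posterior}

Let $B$ be a random sign with mean $m\in(-1,1)$, and let
$\Delta=\E B\rho_\omega$. The function $t\mapsto\norm{\Delta-t\rho}_1$ is
convex and equals $|t-m|$ for $|t|\ge1$. Hence there is a random variable
$\Theta\in[-1,1]$ with mean $m$ such that
\[
 \E|\Theta-t|=\norm{\Delta-t\rho}_1\qquad(t\in\R).
\]
For classical $R$, it is the posterior mean of $B$. Frenkel's
formula~\cite{Frenkel23} states that, for matrices $K\ge0$ and $L>0$,
\[
 D(K\Vert L):=\Tr K(\ln K-\ln L)
 =\Tr(K-L)+\int_\R\frac{\Tr\bigl((1-t)K+tL\bigr)_-}{|t|(t-1)^2}\,dt,
\]
where the subscript denotes the negative part. We have
$\Tr(\rho+u\Delta)_-=\E(1+u\Theta)_-$ for every real $u$. Applying the
formula once to matrices and once to scalars therefore gives
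\begin{equation}\label{eq:frenkel}
 D(\rho+r\Delta\Vert\rho)=\E\bigl[(1+r\Theta)\ln(1+r\Theta)\bigr],
 \qquad|r|\le1.
\end{equation}
Take $r=\pm1$, and separately differentiate twice at $r=0$. The result is
\begin{equation}\label{eq:posterior}
 H(B\mid R)=\E\,\hb(\Theta),\qquad M(B\mid R)=\E(1-\Theta^2).
\end{equation}
With $V$ and $\mu$ determined by $m$ as before, put
$\gamma(m)=-\ln(1-\mu)/(4\mu^2)$. Note that $V\gamma(m)\le1$.

\begin{lemma}[Entropy and quadratic error]\label{lem:posterior}
\leavevmode
\begin{enumerate}
\item[(i)] $H(B\mid R)\ge(\ln2)\,M(B\mid R)$.
\item[(ii)] $I(B;R)\le\gamma(m)\bigl(V-M(B\mid R)\bigr)$.
\item[(iii)] $I(B;R'\mid R)\ge\frac12\bigl(M(B\mid R)-M(B\mid RR')\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\Phi(t)\le(\ln2)t^2$. For (ii), assume $m\ge0$ and
consider
\[
 \frac{\Phi(t)-\Phi(m)-\Phi'(m)(t-m)}{(t-m)^2}
 =\int_0^1(1-u)\,\Phi''\bigl((1-u)m+ut\bigr)\,du.
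\]
Since $\Phi''(t)=1/(1-t^2)$ increases with $|t|$, this is largest at $t=1$,
where it equals $\gamma(m)$. Hence $I(B;R)\le\gamma(m)\Var\Theta$.

A partial trace does not increase the trace norm. The variable $\Theta$ for
$R$ is thus dominated in convex order by the one for $RR'$. Apply this to the
convex function $\Phi(t)-t^2/2$ to obtain (iii).
\end{proof}

For a symmetric channel with uniform input, $\Theta$ is symmetric, and
\eqref{eq:frenkel} becomes
\begin{equation}\label{eq:Psi}
 \Psi(t):=D(\sigma+t\delta\Vert\sigma)=\E\Phi(t\Theta),\qquad
 c=\Psi(\pm1),\qquad\eta=\E\Theta^2.
\end{equation}
The series for $\Phi$ gives $\Psi(t)\le\eta\Phi(t)$ and
$\eta/2\le c\le\eta\ln2$. We put
\[
 j=\ln2-c/\eta,\qquad j_0=\ln2-\tfrac12,\qquad\text{so that }0\le j\le j_0.
\]

\subsection{Combining two observations}

The next lemma shows that one symmetric observation cannot make a second
observation redundant, whatever the prior.

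\begin{lemma}[Combining]\label{lem:combining}
Let $B$ be a random sign with any distribution, and let $A$ be the output of
a symmetric channel on input $B$. Let $U$ be a quantum system such that $A$
and $U$ are in a product state given $B$. Then
\[
 M_s(B\mid A)-M_s(B\mid AU)\ge(1-N_1(s))^2\bigl(\Var B-M_s(B\mid U)\bigr).
\]
\end{lemma}

\begin{proof}
Let $r=\E B$, and assume $|r|<1$. Let $Y_A$ attain $M_s(B\mid A)$. The
residual $F=B-Y_A$ is orthogonal to every operator on $A$. Since
$\ip1F=0$, we have $\Tr\tau_b(b-Y_A)=\kappa(b-r)$ for a constant $\kappa$.
Then $\norm F^2=\ip BF=\kappa(1-r^2)$, so $\kappa$ is real. For an operator
$Y$ on $U$, the product assumption gives $\ip YF=\kappa\ip Y{B-r}$. Therefore
\[
 M_s(B\mid AU)\le\norm{F-\kappa Y}^2
 =\norm F^2-\kappa^2\bigl(2\re\ip Y{B-r}-\norm Y^2\bigr).
\]
The maximum of the last bracket is $\Var B-M_s(B\mid U)$.

It remains to show that $\kappa\ge1-N_1(s)$. Let $p$ be the norm of $1-Y_A$
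in the state $\tau_1$, and $q$ the norm of $1+Y_A$ in the state $\tau_{-1}$.
By Cauchy--Schwarz,
\[
 \kappa(1-r^2)=\frac{1+r}2p^2+\frac{1-r}2q^2\ge(1-r^2)\Bigl(\frac{p+q}2\Bigr)^2.
\]
Let the unitary $W$ exchange the two states. By the triangle inequality, the
estimator $(Y_A-WY_AW^*)/2$ has error norm at most $(p+q)/2$ on either input.
Using it with a uniform input gives $1-N_1(s)\le(p+q)^2/4\le\kappa$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Fix a symmetric channel with $\delta\ne0$. After choosing a coordinate and
renaming it $n$, write
\[
 A=Q_n,\qquad U=Q_1\cdots Q_{n-1},\qquad d=\widehat f(\{n\}).
\]
The two restrictions of $f$ in this coordinate have means $m\pm d$.

\subsection{Removing one coordinate}

The system $U$ is independent of $(X_n,A)$, and $A$ depends only on $X_n$.
Hence $I(C;U\mid X_n)=I(CX_nA;U)$ and $I(C;U\mid A)=I(CA;U)$. The chain rule
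gives
\begin{equation}\label{eq:chain}
 I(C;Q^n)=I(C;U\mid X_n)+I(C;A)-\mathcal G,\qquad
 \mathcal G=I(X_n;U\mid CA)\ge0.
\end{equation}
Let $\vartheta=\E[X_n\mid C]$. Then $I(C;X_n)=\E\Phi(\vartheta)$ and
$I(C;A)=\E\Psi(\vartheta)$. By~\eqref{eq:Psi},
\begin{equation}\label{eq:single}
 I(C;A)\le\eta I(C;X_n)-\eta j\Pr(|\vartheta|=1).
\end{equation}
The average of $\hb(m\pm d)$ is $\hb(m)-I(C;X_n)$. Induction on $n$
in~\eqref{eq:chain} therefore gives, for every symmetric channel,
\begin{equation}\label{eq:sdpi}
 I(C;Q^n)\le\eta\,\hb(m).
\end{equation}
At $m=0$ this exceeds $c$ by $\eta j$. To remove the excess we must use
$\mathcal G$. Define
\[
 a=\sum_{S\ne\varnothing,\ n\notin S}\widehat f(S)^2\eta_{|S|},\qquad
 b=\sum_{|S|\ge2,\ n\in S}\widehat f(S)^2\eta_{|S|-1}.
\]

\begin{lemma}[Gain from the other outputs]\label{lem:gain}
For nonconstant $f$,
\[
 2\mathcal G\ge(1-\theta)^2\max\Bigl\{\frac{d^2a}{V^2},\frac b4\Bigr\},
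 \qquad
 I(C;Q^n)\le\gamma(m)\bigl(a+\eta d^2+\theta b\bigr).
\]
\end{lemma}

\begin{proof}
The second inequality follows from Lemmas~\ref{lem:posterior}(ii)
and~\ref{lem:fourier}(i). For the first, apply
Lemma~\ref{lem:posterior}(iii), and then Lemma~\ref{lem:combining}
conditionally on each value of $C$. This gives
\[
 2\mathcal G\ge\int_0^1(1-N_1(s))^2\,T_s\,ds,\qquad
 T_s=M_s(X_n\mid C)-M_s(X_n\mid CU).
\]
The residual of $X_n$ given $C$ is $F=X_n-\frac dV(C-m)$. For every operator
$Y'$ on $CU$ we have $T_s\ge2\re\ip{Y'}F-\norm{Y'}^2$. We make two choices,
each built from an operator $Y$ on $U$. Independence of $X_n$ and $U$ gives
$\ip Y{X_n}=0$.

First take $Y'=-\frac dVY$. Then
\[
 T_s\ge\frac{d^2}{V^2}\bigl(2\re\ip Y{C-m}-\norm Y^2\bigr).
\]
Next take $Y'=\frac14(C+m)Y$. Since $(C+m)F=X_nC+mX_n-d$ and $|C+m|\le2$,
\[
 T_s\ge\frac14\bigl(2\re\ip Y{X_nC-d}-\norm Y^2\bigr).
\]
By Lemma~\ref{lem:fourier}(i), the maxima of these brackets are the sums
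defining $a$ and $b$, with each $\eta_k$ replaced by $N_k(s)$. Integrate
using Lemma~\ref{lem:fourier}(ii).
\end{proof}

\begin{lemma}[A weak coordinate]\label{lem:coordinate}
If $f$ takes each value at least twice, then $|\widehat f(\{i\})|\le V/2$ for
some $i$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be a smallest level set, of density $\mu$. Suppose that
every $|\widehat f(\{i\})|=2\mu|\E[X_i\mid\mathcal A]|$ exceeds
$V/2=2\mu(1-\mu)$. After reversing some coordinates,
$\Pr(X_i=-1\mid\mathcal A)<\mu/2$ for all $i$. Only one point of the cube has
no negative coordinate, so
\[
 1-1/|\mathcal A|<n\mu/2.
\]
This fails for $(n,|\mathcal A|)=(2,2),(3,2),(3,3),(3,4)$. Hence $n\ge4$, and
also $n\mu>1$. Next,
\begin{equation}\label{eq:odd}
 \sum_{|S|\text{ odd}}\widehat f(S)^2=\Pr(f(X)\ne f(-X))\le2\mu,
\end{equation}
which gives $2n\mu(1-\mu)^2<1$. Together with $n\mu>1$, this forces
$\mu>0.29$. But $\mu(1-\mu)^2\ge1/8$ on $[0.29,0.5]$, contradicting $n\ge4$.
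\end{proof}

\subsection{A single-letter criterion}

\begin{proposition}\label{prop:criterion}
Suppose that a symmetric channel satisfies
\begin{equation}\label{eq:criterion}
 j\le0.583\,\frac{(1-\theta)^2}{3+\theta^2}.
\end{equation}
Then every Boolean function satisfies
$I(C;Q^n)\le\eta(\hb(m)-jV)\le c$. The last inequality is strict when
$m\ne0$.
\end{proposition}

\begin{proof}
The difference between the last two expressions is $\eta(\Phi(m)-jm^2)$, and
$j<1/2$. We prove the first inequality by induction on $n$. It holds for
constant functions, and by~\eqref{eq:sdpi} it holds when $j=0$. So assume
that $f$ is nonconstant and $j>0$, whence $\theta<1$. Applying the induction
hypothesis to both restrictions in~\eqref{eq:chain}, and
using~\eqref{eq:single}, gives
\begin{equation}\label{eq:step}
 I(C;Q^n)\le\eta(\hb(m)-jV)+\eta j\bigl(d^2-\Pr(|\vartheta|=1)\bigr)-\mathcal G.
\end{equation}
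Suppose that $f$ takes some value exactly once. For $n=1$, we have
$d^2=\Pr(|\vartheta|=1)=1$. For $n\ge2$, we have
$d^2=4\mu^2\le\mu\le\Pr(|\vartheta|=1)$. In both cases we are done.

Otherwise choose the coordinate so that $|d|\le V/2$. If
$\mathcal G\ge\eta jd^2$, then~\eqref{eq:step} closes the induction. If not,
then $d\ne0$, and Lemma~\ref{lem:gain} bounds both $a$ and $b$ by
$2\eta jV^2/(1-\theta)^2$. The same lemma now gives
\[
 I(C;Q^n)\le\eta\gamma(m)V^2\Bigl(\frac14+\frac{2j(1+\theta)}{(1-\theta)^2}\Bigr)
 \le\eta\gamma(m)V^2\,(0.64+j_0-j).
\]
The second step is~\eqref{eq:criterion}, since
$(1-\theta)^2+2(1+\theta)=3+\theta^2$ and $0.39+j_0>0.583$.
Appendix~\ref{app:scalar} proves
\begin{equation}\label{eq:scalar}
 0.64\,\gamma(m)V^2\le\hb(m)-j_0V.
\end{equation}
Adding $(j_0-j)\gamma(m)V^2\le(j_0-j)V$ completes the proof.
\end{proof}

\subsection{Pure-state channels}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
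The cases $h=0,1$ are immediate, so let $0<h<1$. Put
$W_1=\sum_i\widehat f(\{i\})^2$. Since $c=\ln2-e_1$,
Proposition~\ref{prop:parity} gives
\begin{equation}\label{eq:deficit}
 c-I(C;Q^n)\ge\Phi(m)-e_1m^2+(e_2-e_1)(V-W_1).
\end{equation}
For balanced $f$ this proves~\eqref{eq:main}. Equality forces $W_1=1$, and a
linear Boolean function is a signed dictator. It remains to prove strict
inequality when $m\ne0$.

If $h\le0.9$, then $e_1<1/2$, and~\eqref{eq:deficit} suffices because
$\Phi(m)\ge m^2/2$.

If $h\ge0.96$, then~\eqref{eq:criterion} holds by Appendix~\ref{app:pure},
and Proposition~\ref{prop:criterion} applies.

Finally let $0.9\le h\le0.96$. Appendix~\ref{app:middle} shows that
\begin{equation}\label{eq:middle}
 j<\Phi(0.39),\qquad 0.195+0.61e_2-e_1>0.
\end{equation}
For $|m|\ge0.39$, inequality~\eqref{eq:sdpi} gives
$I(C;Q^n)\le c+\eta(j-\Phi(m))<c$. For $|m|\le0.39$, use $W_1\le1-|m|$, which
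follows from~\eqref{eq:odd}. The right side of~\eqref{eq:deficit} is then at
least
\[
 |m|\bigl(|m|/2+(1-|m|)e_2-e_1\bigr).
\]
The bracket is affine in $|m|$ and is positive at $0$ and at $0.39$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:channels}]
Let $h=\min_iZ_i$. By Uhlmann's theorem~\cite{Uhlmann76}, the two states of
channel $i$ have purifications with inner product $Z_i$. Tensoring these with
a suitable auxiliary pair of unit vectors reduces the inner product to $h$.
Each channel is thus obtained by a partial trace from the pure-state channel
with overlap $h$. Data processing and Theorem~\ref{thm:main} give the bound.
It is attained by pure-state channels with overlaps $Z_i$ and a dictator on a
coordinate of smallest overlap.
\end{proof}

\subsection{Symmetric channels of small capacity}

We show that $\theta\to0$ with $c$, uniformly over channels. Pairing the
terms $(a,b)$ and $(b,a)$ in~\eqref{eq:projection} shows that each $N_k(s)$
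is a nondecreasing function of $|s-\frac12|$. Chebyshev's integral inequality
and Lemma~\ref{lem:fourier}(ii) give $\eta_{k+1}\ge\eta\,\eta_k$. By
Lemma~\ref{lem:fourier}(iii) and Cauchy--Schwarz,
\[
 \theta\le\frac{\nu(\R)^2}{\eta}\le\int\frac{d\nu}g.
\]
Since $-\sigma\le\delta\le\sigma$, we have
$\int\cosh x\,d\nu=\Tr\delta\sigma^{-1}\delta\le1$. For any $K>0$ and all
$x$,
\[
 \frac1{g(x)}\le\frac{\cosh x}K+\frac{g(x)}{g(K)^2},
\]
as one sees by considering $|x|\ge K$ and $|x|\le K$ separately. Hence
$\theta\le1/K+2c/g(K)^2$.

Take $K=500$ and $c_0=g(500)^2/4000$. For $c\le c_0$ we get
$\theta\le0.0025$, so the right side of~\eqref{eq:criterion} exceeds
$0.1933>j_0$. This proves the first half of Theorem~\ref{thm:symmetric}.

\subsection{Symmetric channels of large capacity}

Let $c\ge0.98\ln2$ and $e=\ln2-c$, and assume $e>0$. We prove by induction
that
\begin{equation}\label{eq:poincare}
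 H(C\mid Q^n)\ge eV.
\end{equation}
This implies the second half of Theorem~\ref{thm:symmetric}, since
$c-I(C;Q^n)\ge\Phi(m)-em^2\ge0$.

For $n=1$ there is equality. For $n\ge2$, we have
$|\widehat f(\{1\})|+|\widehat f(\{2\})|\le1$, so we may choose the
coordinate with $|d|\le1/2$. By the chain rule and the induction hypothesis,
\[
 H(C\mid Q^n)=H(C\mid X_nU)+I(X_n;CU\mid A),\qquad
 H(C\mid X_nU)\ge e(V-d^2).
\]
We may assume that $d\ne0$ and $H(C\mid X_nU)\le e$. It then suffices to
prove $I(X_n;CU\mid A)\ge ed^2$.

Let $X'=(X_1,\dots,X_{n-1})$, let $\tau_{x'}$ be the state of $U$ given
$X'=x'$, and let $\Sigma=\sigma^{\otimes(n-1)}$. Apply to $U$ the pretty good
measurement~\cite{HW94}, with operators
$2^{1-n}\Sigma^{-1/2}\tau_{x'}\Sigma^{-1/2}$, and call its outcome $Y$. For a
Boolean function $f'$ of $X'$, with $\Delta=\E f'(X')\tau_{X'}$, the
inequality $g\le1$ gives
\[
 \E f'(X')f'(Y)=\Tr\Delta\Sigma^{-1/2}\Delta\Sigma^{-1/2}\ge1-M(f'(X')\mid U).
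\]
Apply this and Lemma~\ref{lem:posterior}(i) to the two restrictions of $f$.
We obtain
\[
 \varepsilon:=\E\Var(C\mid X_n,Y)\le2H(C\mid X_nU)/\ln2\le2e/\ln2.
\]

Write $\E[C\mid X_n,Y]=\xi+\zeta X_n$, where $\xi,\zeta$ are functions of
$Y$. Put $\vartheta'=\E[X_n\mid C,Y]=C\zeta/(1+C\xi)$. With $0/0=0$, its
first two absolute moments are
\[
 \beta_1=\E|\zeta|\ge|d|,\qquad\beta_2=\E\frac{\zeta^2}{1-\xi^2}.
\]
Cauchy--Schwarz gives
$\beta_1^2\le\beta_2\,\E(1-\xi^2)\le\beta_2(\varepsilon+\beta_2)$. With
$u=\beta_2/\beta_1\in(0,1]$, this reads
\begin{equation}\label{eq:moments}
 \beta_1(1-u^2)\le u\varepsilon.
\end{equation}

By~\eqref{eq:Psi}, $\Phi-\Psi$ is a series in $t^2$ with nonnegative
coefficients. Thus $(\Phi(t)-\Psi(t))/t$ is convex on $(0,1]$. Data
processing and Jensen's inequality give
\[
 I(X_n;CU\mid A)\ge\E\bigl[\Phi(\vartheta')-\Psi(\vartheta')\bigr]
 \ge\beta_1\frac{\Phi(u)-\Psi(u)}u.
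\]
Define $r=1-2p\in(0,1)$ by $\Phi(r)=c$. Then $p\le0.002$ and $e\le pL$, where
$L=1+\ln(1/p)$. Mrs.\ Gerber's lemma~\cite{WZ73} states that
$x\mapsto\Phi(u\,\Phi^{-1}(x))$ is concave, so $\Psi(u)\le\Phi(ru)$. By
convexity of $\Phi$,
\[
 I(X_n;CU\mid A)\ge2p\beta_1z,\qquad z=\artanh(ru).
\]
If $z\ge L/4$, this is at least $e|d|/2\ge ed^2$. If $z<L/4$, then
\[
 z\,\frac{1-u^2}u=r\,g(2z)-\frac{1-r^2}r\,z\tanh z
 \ge rL\exp(-L/2)-\frac{pL}r\ge\frac{pL^2}{\ln2}\ge\frac{L\varepsilon}2.
\]
The middle inequality follows from $r\exp(-1/2)>0.6$ and
$\sqrt p\,(1/r+L/\ln2)<0.52$. The last expression increases with $p$, so it
needs checking only at $p=0.002$. By~\eqref{eq:moments}, $2z\ge L\beta_1$.
Hence $2p\beta_1z\ge e\beta_1^2\ge ed^2$. This proves~\eqref{eq:poincare} and
Theorem~\ref{thm:symmetric}.\qed

\section{Further consequences}\label{sec:applications}

\subsection{Stability and R\'enyi moments}

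For a balanced function and a common overlap $0<h<1$,
inequality~\eqref{eq:deficit} bounds the Fourier weight above level one by
\[
 1-W_1\le\frac{\hb(h)-I(C;Q^n)}{e_2-e_1}.
\]
By the Friedgut--Kalai--Naor theorem~\cite{FKN02}, $f$ differs from a signed
dictator with probability $O(1-W_1)$. Near-equality in~\eqref{eq:main}
therefore forces proximity to a dictator, uniformly in $n$.

The parity comparison also determines the extremal moments of the two
class-conditional states $\rho_\pm$ of $Q^n$.

\begin{corollary}[R\'enyi moments]
For balanced $f$, a common overlap $h$, and $0<\alpha<1$,
\[
 \frac{\Tr\rho_+^\alpha+\Tr\rho_-^\alpha}2\ge
 \Bigl[\Bigl(\frac{1+h}2\Bigr)^\alpha+\Bigl(\frac{1-h}2\Bigr)^\alpha\Bigr]^{n-1}.
\]
The reverse inequality holds for $1<\alpha<2$. Dictators attain equality.
\end{corollary}

\begin{proof}
The nonzero spectrum of $G_f$ consists of those of $\rho_+/2$ and $\rho_-/2$.
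By Proposition~\ref{prop:parity}, it suffices to show that
$\Tr\phi_\alpha(G_{\chi_S})\le\Tr\phi_\alpha(G_{\chi_{\{i\}}})$ for $i\in S$.
Let $\lambda'_T$ be $\lambda_T$ with its $i$th factor removed. Then
$(\lambda_T+\lambda_{T\triangle S})/2$ is a convex combination of
$\lambda'_T/2$ and $\lambda'_{T\triangle S}/2$, with weights $(1\pm h)/2$.
Apply convexity of $\phi_\alpha$ and sum over $T$.
\end{proof}

\subsection{Coherent states and random overlaps}

Binary phase-shift keying with mean photon number $\bar n$ encodes a bit in
two coherent states with overlap $\exp(-2\bar n)$. They span a plane, so
Theorem~\ref{thm:main} gives the sharp bound $\hb(\exp(-2\bar n))$ for every
Boolean function of the transmitted bits.

Suppose instead that the overlaps $h_i$ are drawn independently from one
finitely supported law and are revealed to the receiver. This models known
fading and includes the erasure channel. Averaging~\eqref{eq:parity} gives
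\eqref{eq:poincare} with $e=\E\Phi(h_1)$. A dictator is therefore optimal
among balanced functions for every such law, and among all Boolean functions
when $e\le1/2$.

\section{Scope of the argument}\label{sec:scope}

\subsection{The Hellinger inequality does not extend to biased functions}

The Hellinger conjecture bounds $\sqrt V$, minus an unnormalized affinity
between the two classes, by $1-h$. For the pure-state channel this affinity
is twice the trace norm of the off-diagonal block of $G$, as in~\cite{Ky26}.
For the conjunction of two bits, that block is $(h,h,h^2)/4$. At $h=0.8$,
\[
 \frac{\sqrt3}2-\frac h2\sqrt{2+h^2}>0.216>1-h.
\]
So the Hellinger inequality fails, although~\eqref{eq:main} holds. The same
numbers occur for the classical channel that transmits $1$ faithfully and
turns $-1$ into $1$ with probability $h^2$. Whether the fidelity bound
of~\cite{Ky26} holds for every balanced function is not decided here.

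\subsection{Mixed states}

We expect $I(f(X);Q^n)\le c$ for every binary-input channel. For symmetric
channels outside Theorems~\ref{thm:main} and~\ref{thm:symmetric},
Proposition~\ref{prop:criterion} gives a sufficient condition,
and~\eqref{eq:sdpi} always gives $I(f(X);Q^n)\le(2\ln2)c$. The constant $c_0$
obtained above is extremely small.

Two losses prevent the ranges in Theorem~\ref{thm:symmetric} from meeting.
Lemma~\ref{lem:combining} has the factor $(1-N_1)^2$, where the classical
entropy argument has a first power. At large capacity, the pretty good
measurement costs a factor of two. Closing the gap appears to need a
combining inequality for entropy that is exact for classical channels and
does not measure $U$.

\appendix

\section{Auxiliary calculations}\label{app:calc}

\subsection{The scalar inequality}\label{app:scalar}

Put $w=-(1-\mu)\ln(1-\mu)/\mu$. After division by $\mu$,
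inequality~\eqref{eq:scalar} reads
\[
 -\ln\mu\ge w\,(1.56-2.56\mu)+4j_0(1-\mu),\qquad0<\mu\le\tfrac12.
\]
We have $w=1-\sum_{i\ge1}\mu^i/(i(i+1))\le1-\mu/2-\mu^2/6$ and $4j_0<0.7726$.
It therefore suffices to prove that
\[
 F(\mu)=-\ln\mu-2.3326+4.1126\mu-1.02\mu^2-0.4267\mu^3\ge0.
\]
Here $F''>0$ on $(0,0.5]$ and $F''>8$ on $(0,0.3]$. Also $F(0.3)>0.0018$ and
$0<F'(0.3)<0.053$. Thus $F>0.0018-0.053^2/16>0$.

\subsection{The criterion for large overlaps}\label{app:pure}

For the pure-state channel we may take $\sigma=\frac12\diag(1+h,1-h)$, with
$\delta$ off-diagonal and $\delta_{12}=\delta_{21}=\frac12\sqrt{1-h^2}$. Put
\[
 x=\artanh h,\qquad u=\frac1{2x},\qquad y=\exp(-1/u),
 \qquad\text{so that } h=\frac{1-y}{1+y}.
\]
The measure $\nu$ has mass $1/(2\cosh x)$ at each of $\pm x$. Hence
$\eta_k=(\cosh x)^{-k}\,\E g(xS_k)$, where $S_k$ is a sum of $k$ independent
uniform signs. In particular,
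\[
 \eta=\frac{2y}{u(1-y^2)},\qquad c=\ln(1+y)+\frac y{u(1+y)},\qquad
 j=j_0+\frac y2-\frac u2(1-y^2)\frac{\ln(1+y)}y.
\]
For $h\ge0.9$ we have $u<0.34$ and $y\le1/19$. Then
$(1-y^2)\ln(1+y)/y\ge1-0.56y$, and so
\begin{equation}\label{eq:jbar}
 j\le\bar j(u):=j_0-u/2+0.6y.
\end{equation}
The function $\bar j$ decreases on $(0,0.34]$, because $y/u^2<0.46$ there.

Now let $h\ge0.96$, so that $u<0.257$ and $y<u/10$. For odd $k$, the most
likely values of $S_k$ are $\pm1$, each of probability $q$, say. Therefore
\[
 \E g(xS_k)\ge2q\,g(x),\qquad
 \E g(xS_{k+1})\le q\sum_{i\in\mathbb Z}g(2ix).
\]
For $i\ge1$ we have $g(2ix)=2iy^i/(u(1-y^{2i}))$.
Lemma~\ref{lem:fourier}(iii) now gives
\[
 \theta\le uh\Bigl(1+2\sum_{i\ge1}g(2ix)\Bigr)
 \le uh+\frac{4y}{(1-y^2)^2}\le u+4y.
\]
The last step uses $u-uh\ge uy\ge9y^3$.

The right side of~\eqref{eq:criterion} decreases with $\theta$ and is at
least $0.583(1-2\theta)/3$. If $u\le0.22$, then $y\le0.049u$, so
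$j\le j_0-0.47u$ and $\theta\le1.2u$. The right side is then at least
$0.194-0.467u\ge j$. On each remaining interval, evaluate $\bar j$ at the
left endpoint and $u+4y$ at the right endpoint:
\[
 \begin{array}{c|ccc}
 u & j\le & \theta\le & \text{right side of \eqref{eq:criterion}}\ge\\\hline
 {[0.22,\,0.24]} & 0.0896 & 0.303 & 0.0915\\
 {[0.24,\,0.25]} & 0.0825 & 0.324 & 0.0857\\
 {[0.25,\,0.257]} & 0.0792 & 0.339 & 0.0817
 \end{array}
\]
This proves~\eqref{eq:criterion} for $0.96\le h<1$.

\subsection{Intermediate overlaps}\label{app:middle}

For $0.9\le h\le0.96$, inequality~\eqref{eq:jbar} gives
$j\le\bar j(1/\ln49)<0.077<\Phi(0.39)$. For the second part
of~\eqref{eq:middle}, use~\eqref{eq:e12} to evaluate $e_2$ at the left
endpoint and $e_1$ at the right endpoint of each interval:
\[
 \begin{array}{c|ccc}
 h & e_2\ge & 0.195+0.61e_2\ge & e_1\le\\\hline
 {[0.9,\,0.94]} & 0.610 & 0.5671 & 0.5585\\
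 {[0.94,\,0.955]} & 0.645 & 0.5884 & 0.5856\\
 {[0.955,\,0.96]} & 0.658 & 0.5963 & 0.5952
 \end{array}
\]

\end{document}
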